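\documentclass[aps,pra,twocolumn,floatfix]{revtex4-1}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Trace}{Tr}
\DeclareMathOperator{\Resid}{Res}

\begin{document}

\title{Distillation with overhead approaching three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A triorthogonal code that detects even one error consumes at least three noisy
$T$ states per output. We show that three remains the right constant when the
distance is required to be a power of the length.
For every $0<\eta\le1$ we construct binary CSS codes $[[n,k,d]]$ with
$n/k\le 3+\eta$ and $d\ge n^{c\eta^2}$, where $c>0$ is absolute, by puncturing
Plotkin sums of cyclic codes. Their transversal $T$ gate needs no Clifford
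correction. One round of distillation takes a small input error $p$ to
$\exp(-p^{-\Omega(\eta^2)})$.
We also construct triorthogonal codes of linear distance with
$n/k\le 73/3+\eta$. Hence, below a constant threshold, fewer than $25$ inputs
per output suffice for every target error.
\end{abstract}

\maketitle

\section{Introduction}

Magic state distillation~\cite{BK} uses ideal Clifford operations to convert
noisy $T$ states into better ones. Its overhead is the number of inputs spent
per output. A triorthogonal $[[n,k,d]]$ code~\cite{BH} suppresses errors to
order $d$ at overhead $n/k$, and by iteration reaches error $\epsilon$ at
overhead $O(\log^\gamma(1/\epsilon))$, where $\gamma=\log(n/k)/\log d$.
Hastings and Haah~\cite{HH} obtained $\gamma<0.678$ from punctured Reed-Muller
codes, along a family in which $n/k$ diverges.

The exponent has since been brought to zero. Krishna and Tillich~\cite{KT}
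obtained $\gamma\to0$ for large qudits, and Wills, Hsieh and
Yamasaki~\cite{WHY} achieved constant overhead for qubits using algebraic
geometry codes; see also Refs.~\cite{GG,Nguyen}. For the $T$ gate itself,
Wills~\cite{Wills} found monomial codes of constant rate and growing but
subpolynomial distance, and San-Jos\'e~\cite{SJ} found triorthogonal codes of
constant rate and linear distance. Addressable gates are treated in
Refs.~\cite{LWC,Meiburg,WLC}.

What remains is the constant. Li~\cite{Li} recently proved $n\ge3k$ for all
triorthogonal codes with $d\ge2$, improving on Ref.~\cite{NH}, and
Lin~\cite{Lin} refined the bound. The $[[3k+8,k,2]]$ codes~\cite{BH} meet it at
distance two. The algebraic geometry constructions lose one factor in the outer
code and another in descending from a large field to qubits, and we know of no
earlier codes of polynomial distance that approach the bound.

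We find codes of polynomial distance with $n/k$ arbitrarily close to $3$
(Theorem~\ref{thm:main}). At linear distance we reach $n/k$ arbitrarily close to
$73/3$ (Theorem~\ref{thm:linear}). We know of no smaller proved ratio at linear
distance, although we have not checked every constant in the recent preprints.

\section{Definitions, Results and Proofs}

Products of vectors are taken coordinatewise, and $|v|$ is the Hamming weight.
Let $G$ be a binary matrix with $n$ columns, whose rows are divided into a block
$G_1$ of $k$ rows and a block $G_0$. It is {\it triorthogonal} if the rows of
$G_1$ have odd weight, the rows of $G_0$ have even weight, and every product of
two or three distinct rows has even weight. The CSS code with $X$-stabilizers
$G_0$ and $X$-logical operators $G_1$ then admits
$T=\mathrm{diag}(1,e^{i\pi/4})$ transversally on all logical qubits, up to a
diagonal Clifford correction~\cite{BH}. Its distance is
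\[
d=\min\{|z| : G_0z=0,\ G_1z\ne0\}.
\]
This is the $Z$-distance, and the support of any nontrivial $X$-logical operator
satisfies the same two conditions. As usual, the inputs to distillation are
twirled and carry independent $Z$ errors with probability $p$.

Let $N=2^m-1$. For a set $E\subseteq\ZZ_N$ closed under doubling, let $C(E)$ be
the binary cyclic code of all $\FF_2$-valued functions on $\FF_{2^m}^\times$
that lie in the span of the monomials $x^e$, $e\in E$. We use the following
facts~\cite{MS}. The dimension of $C(E)$ is $|E|$, and a product of words of
$C(E)$ and $C(E')$ lies in $C(E+E')$. If $E\supseteq\{1,\ldots,b-1\}$, then
$C(E)^\perp$ has distance at least $b$ (the BCH bound). If no nonempty sum of at
most $j$ elements of $E$, with repetition allowed, is zero, then all weights in
$C(E)$ are divisible by $2^j$ (McEliece's theorem~\cite{McE}).

Note also that a nonempty sum of fewer than $m$ powers of two is nonzero in
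$\ZZ_N$. Indeed, merging equal terms and using $2^m=1$ leaves a binary number
strictly between $0$ and $N$.

\begin{theorem}\label{thm:main}
Let $c=10^{-7}$ and $0<\eta\le1$. For every sufficiently large $m$ there is a
triorthogonal $[[n,k,d]]$ code with $2^{m-1}<n<2^{m+1}$ and
\[
n/k\le3+\eta,\qquad d\ge n^{c\eta^2},
\]
on which $T^{\otimes n}$ acts exactly as $T^\dagger$ on every logical qubit.
\end{theorem}

The code is a punctured Plotkin sum $\{(a,a+h):a\in A,\,h\in D\}$, a known
source of triply even and triorthogonal codes~\cite{BM,MP}. One may view its
second half as measuring Clifford stabilizers of the magic states in its first
half, as in Refs.~\cite{HHPW,towers}. We need $A$ to have rate nearly $1/2$ and
to stay self-orthogonal after multiplication by $D$. Reed-Muller codes can do
this, but give only subpolynomial distance. That choice yields a monomial code,
the setting of Ref.~\cite{Wills}, and we claim no novelty for it. The new
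ingredient is the choice of $A$ provided by Lemma~\ref{lem:vote}.

\begin{proof}
Put $\alpha=(\eta/2000)^2$ and $\ell=\lfloor\alpha m\rfloor$, and define subsets
of $\ZZ_N$ by
\begin{align*}
\Delta&=\{2^ij: 0\le i<m,\ 1\le j<2^\ell\},\\
\Lambda&=\{2^ij: 0\le i<m,\ 1\le j<4^\ell\},
\end{align*}
and $\Delta_0=\Delta\cup\{0\}$. We first split $\ZZ_N$ into two halves that are
exchanged by negation and are almost stable under adding $\Delta$. The tool is a
majority vote over markers, a device borrowed from symbolic dynamics.

\begin{lemma}\label{lem:vote}
For large $m$ there is a function $\Phi:\ZZ_N\to\ZZ$ such that

(i) $\Phi(2e)=\Phi(e)$ and $\Phi(-e)=-\Phi(e)$;

(ii) $|\Phi(e+\sigma)-\Phi(e)|\le16$ for all $e$ and all $\sigma\in\Delta_0$;

(iii) $\Phi(e)>16$ for at least $(\frac12-150\sqrt\alpha)N$ values of $e$.
\end{lemma}
\begin{proof}
Write $e$ as a cyclic string of bits $e_i$, $i\in\ZZ_m$. Doubling rotates the
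string, and negation complements it. Choose $b$ with $4\ell\le2^b<8\ell$. For
large $m$ we have $5\le b\le\ell/2$. Call a position $i$ a {\it mark} if
\[
e_{i-b}=\cdots=e_{i-2}\ne e_{i-1}\quad\text{and}\quad e_{i+1}\ne e_{i+2}.
\]
This depends only on the {\it window} $[i-b,i+2]$, and does not depend on $e_i$.
A mark is {\it isolated} if there is no other mark within distance $\ell$. Set
\[
\Phi(e)=\sum_{i\text{ an isolated mark}}(-1)^{e_i}.
\]
Both strings representing $0$ give $\Phi=0$. Rotation moves the marks along and
complementation fixes them, which proves (i).

For (ii), by rotation we may take $0<\sigma<2^\ell$. Adding $\sigma$ changes
bits in $[0,\ell)$. A carry out of this interval turns a run of ones $[\ell,u)$
into zeros and changes bit $u$. If the run reaches $u=m$, the carry re-enters at
position $0$ and is absorbed in $[0,\ell)$. Let $X=[0,\ell)\cup\{u\}$, omitting
$u$ if there is no carry. A window that avoids $X$ is either unchanged or lies
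inside the run. In the latter case it is constant in both strings, and gives a
mark in neither. Hence a position farther than $\ell+b$ from $X$ contributes
equally to $\Phi(e)$ and $\Phi(e+\sigma)$. The other positions lie in two arcs
of at most $4\ell$ positions each. Each arc holds at most four isolated marks of
each string, which gives (ii).

For (iii), we first show that two marks $i$ and $i+s$ cannot have
$1\le s\le b+1$. The second mark requires the string to be constant on
$[i+s-b,i+s-2]$. This interval contains $i-2$ and $i-1$ if $s\le3$, and contains
$i+1$ and $i+2$ if $s\ge4$. Either case contradicts the first mark. In
particular, no mark lies in the window of another.

Now flip the bit at a mark $i$. Then $i$ is a mark of both strings. Any other
mark of either string therefore has a window avoiding $i$, and is a mark of
both. So, for a uniformly random string conditioned on its set of marks, the
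bits at the marks are independent and uniform. If there are $J$ isolated marks,
$\Phi$ is a sum of $J$ independent signs, and takes each value with probability
at most $(J+1)^{-1/2}$.

Being a mark prescribes $b$ of the differences $e_j+e_{j+1}$, and any $m-1$ of
these differences are independent and uniform. Two compatible marks prescribe
disjoint sets of differences. Thus a given position is an isolated mark with
probability at least $2^{-b}-2\ell\,4^{-b}>1/(16\ell)$. An interval of $\ell$
positions holds at most one isolated mark, so it holds one with probability at
least $1/16$. This event depends only on the bits within distance $2\ell$ of the
interval. Hence $J$ dominates a binomial variable with $\lfloor m/5\ell\rfloor$
trials and success probability $1/16$, and
\[
\mathbb E\,\frac1{J+1}\le\frac{16}{\lfloor m/5\ell\rfloor+1}\le80\alpha.
\]
By Jensen's inequality,
$\Pr(|\Phi|\le16)\le33\sqrt{80\alpha}<300\sqrt\alpha$. Since $\Phi$ is odd,
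(iii) follows.
\end{proof}

Let $D=C(\Delta)$ and $A=C(E)$, where $E=\Lambda\cup E'$ and
\[
E'=\{e:\Phi(e)>16,\ -e\notin\Lambda+\Delta_0+\Delta_0\}.
\]
These sets are closed under doubling. Since
$|\Lambda+\Delta_0+\Delta_0|\le m^32^{4\ell}=o(N)$, we have
$\dim A\ge(\frac12-151\sqrt\alpha)N$ for large $m$.

We claim that $(e+\sigma)+(e'+\sigma')\ne0$ for all $e,e'\in E$ and
$\sigma,\sigma'\in\Delta_0$. If $e,e'\in\Lambda$, this is a nonempty sum of at
most $6\ell<m$ powers of two. If one is in $\Lambda$ and the other in $E'$, the
claim is part of the definition of $E'$. If both are in $E'$, then $\Phi$ is
positive at both $e+\sigma$ and $e'+\sigma'$ by (ii), so they are not opposite
by (i).

McEliece's theorem now shows that all weights in $C(E+\Delta_0)$ are divisible
by $4$. Since $3\ell<m$, it also shows that all weights in $D$ are divisible by
$8$. For $a\in A$ and $h\in D$ we have $a+ah\in C(E+\Delta_0)$, and so
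\begin{equation}\label{eq:eight}
|a|+|a+h|=|h|+2|a+ah|\equiv0\pmod 8.
\end{equation}
Thus $\mathcal P=\{(a,a+h)\}$ is a triply even code of length $2N$.

Next we choose the punctures. As in Ref.~\cite{rtrio}, we give up a few of them
to protect the distance. Put $d_0=2^\ell$. By the BCH bound, $D^\perp$ has
distance at least $d_0$, and $A^\perp$ has distance at least $d_0^2$. Let $I$ be
an information set of $A$. A word of $A^\perp$ is determined by its entries
outside $I$. Hence at most $N^{d_0}$ nonzero words of $A^\perp$ have fewer than
$d_0$ ones outside $I$, and each of these has at least $d_0^2-d_0$ ones in $I$.

Remove each element of $I$ independently with probability $\sqrt\alpha$, and
call the remaining set $S$. By the Chernoff and union bounds, the probability
that one of these words has fewer than $d_0$ ones in $I\setminus S$ is at most
\[
N^{d_0}\exp\!\big(-\sqrt\alpha\,(d_0^2-d_0)/8\big).
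\]
This tends to zero because $d_0$ is exponential in $m$. By Markov's inequality,
$|I\setminus S|\le2\sqrt\alpha\,|I|$ with probability at least $1/2$. So we can
fix $S$ such that $k:=|S|\ge(\frac12-152\sqrt\alpha)N$ and every nonzero word of
$A^\perp$ has at least $d_0$ ones outside $S$.

Puncture $\mathcal P$ at the copy of $S$ in its first half. Because
$S\subseteq I$, the code $\mathcal P$ has a generating matrix
\[
\begin{bmatrix}I_k&G_1\\0&G_0\end{bmatrix}
\]
with the punctured coordinates on the left. In a triply even code every product
of at most three words has even weight, so $G$ is triorthogonal. By
Eq.~\eqref{eq:eight}, $|xG_1+yG_0|\equiv-|x|\pmod8$ for all $x,y$. Therefore
$T^{\otimes n}$ multiplies the logical basis state $x$ by $e^{-i\pi|x|/4}$, as
claimed. The length is $n=2N-k$, and
\[
\frac nk\le\frac4{1-304\sqrt\alpha}-1\le3+\eta .
\]

Finally, suppose $G_0z=0$ and $G_1z\ne0$. Filling the punctured coordinates with
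$G_1z$ extends $z$ to a nonzero word $(f_1,f_2)$ of $\mathcal P^\perp$. This
means that $f_2\in D^\perp$ and $f_1+f_2\in A^\perp$. If $f_2\ne0$, then
$|z|\ge|f_2|\ge d_0$. If $f_2=0$, then $f_1$ is a nonzero word of $A^\perp$, so
it has at least $d_0$ ones outside $S$. Hence
$d\ge2^\ell\ge n^{\alpha/2}\ge n^{c\eta^2}$ for large $m$.
\end{proof}

The constant $3$ cannot be lowered, by Li's bound~\cite{Li,Lin}. We include a
short proof. Let $d\ge2$ and discard the zero columns of $G$, so that $G_0$ has
no zero column. Let $\lambda$ be a combination of the rows of $G_0$ whose
coefficients are $\FF_2$-independent elements of an extension field. Then
$\Theta=\mathrm{diag}(\lambda)$ is invertible, and $\lambda^2$ is again a
combination of the rows of $G_0$. Hence $G_1\Theta^jG_1^T$ equals $I_k$ for
$j=0$ and vanishes for $j=1,2$. The matrix with blocks
$G_1\Theta^{i}\,\Theta^{-j}G_1^T$, $0\le i,j\le2$, is therefore triangular of
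rank $3k$. It factors through a space of dimension $n$, so $n\ge3k$.

\begin{corollary}\label{cor:three}
For $0<\eta\le1$ and sufficiently small $p$, one round of distillation achieves
output error at most $\exp(-p^{-c\eta^2/3})$ with at most $3+2\eta$ inputs per
output on average.
\end{corollary}
\begin{proof}
Choose a code from Theorem~\ref{thm:main} with $p^{-1/2}/8\le n\le p^{-1/2}$,
and accept when the syndrome is trivial. The acceptance probability is at least
$1-\sqrt p$. Given acceptance, the probability of any output error is at most
$(np)^d/(1-\sqrt p)\le e^{-d}$.
\end{proof}

To send the output error to zero at fixed $p$, we use linear distance.

\begin{theorem}\label{thm:linear}
For every $\eta>0$ there are $\delta>0$ and arbitrarily long triorthogonal
$[[n,k,d]]$ codes with $n/k\le73/3+\eta$ and $d\ge\delta n$.
\end{theorem}

Here too, each output comes from one unprotected $T$ gate, and the remaining
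gates measure checks on the outputs. We now protect these measurements with an
algebraic geometry code.

\begin{proof}
For a linear form $y$ over $\FF_2$, write $y^2=y\otimes y$, and call
$y^3=y\otimes y\otimes y$ a {\it cube}. Say that a trilinear form $\tau$ on $V$
has {\it cost $n$ at distance $d$} if there are a space $R$ and at most $n$
linear forms $y_j$ on $V\oplus R$ with two properties:
\begin{itemize}
\item $\sum_jy_j^3$ is the pullback of $\tau$ to $V\oplus R$;
\item any sum of fewer than $d$ of the $y_j$ that vanishes on $R$ is zero.
\end{itemize}
Reading the columns of $G$ as linear forms, a triorthogonal $[[n,k,\ge d]]$ code
is exactly such a representation of $x_1^3+\cdots+x_k^3$. At a given distance,
pulling back along a linear map does not increase the cost. The cost of a sum is
at most the sum of the costs, as one sees by taking the direct sum of the spaces
$R$.

San-Jos\'e~\cite{SJ} proved that there are constants $C_0,\delta_0>0$ and
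triorthogonal $[[\le C_0k_0,\,k_0,\,\ge\delta_0k_0]]$ codes for arbitrarily
large $k_0$. For these $k_0$, any sum of at most $k_0$ cubes has cost $C_0k_0$
at distance $\delta_0k_0$. We use this only for a small remainder.

Put $\partial_u(y)=(y+u)^3+y^3$. For a linear form $u$ and a symmetric bilinear
form $\beta$, let $u\circ\beta$ be the trilinear form
\[
u(v)\beta(v',v'')+u(v')\beta(v,v'')+u(v'')\beta(v,v').
\]
Then $\partial_u(y)=u\circ y^2+y\circ u^2+u^3$. Thus, if
$y_0+\cdots+y_{2\rho}=0$,
\begin{equation}\label{eq:shared}
u^3+\sum_{i=0}^{2\rho}\partial_u(y_i)=u\circ\beta,\qquad
\beta=\sum_{i=0}^{2\rho}y_i^2 .
\end{equation}
This $\beta$ is alternating of rank at most $2\rho$. Every such form arises in
this way, because the dot product on the even weight vectors of
$\FF_2^{2\rho+1}$ is alternating and nondegenerate. So $u\circ\beta$ is a sum of
$4\rho+3$ cubes whenever $\beta$ is alternating of rank at most $2\rho$. This is
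the Campbell-Howard count for Toffoli gates with a common control~\cite{CH}.

We need two lemmas. The first makes many terms share a control, by the Plotkin
identity behind Theorem~\ref{thm:main} applied to a Reed-Muller code.

\begin{lemma}\label{lem:fold}
Let $s\ge4$ be even. Let $h_v$ and $y_v$ be linear forms indexed by
$v\in\FF_2^s$, with $h_v$ affine in $v$. Then there are linear forms $y'_v$ such
that $\sum_v\partial_{h_v}(y_v)$ equals
\[
\sum_{|v|<s/2}\big[\partial_{h_v}(y_v)+\partial_{h_v}(y'_v)\big]
\]
plus at most $4\cdot2^s/\sqrt s$ cubes.
\end{lemma}
\begin{proof}
The set $|v|>s/2$ is a Hamming ball of radius $s/2-1$, so polynomials of degree
at most $s/2-1$ take arbitrary values on it. Let $y'_v$ be such a polynomial in
$v$, with linear forms as coefficients, that agrees with $y_v$ there. Then
$\partial_{h_v}(y'_v)$ has degree at most $s-1$ in $v$, so its sum over
$\FF_2^s$ is zero. Adding this sum to $\sum_v\partial_{h_v}(y_v)$ cancels the
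terms with $|v|>s/2$. The terms with $|v|=s/2$ make up
$4\binom s{s/2}\le4\cdot2^s/\sqrt s$ cubes.
\end{proof}

The second lemma adapts the Chudnovsky interpolation method~\cite{Rand}, with
divisors chosen by counting as in Ref.~\cite{CCX}.

\begin{lemma}\label{lem:ag}
Fix integers $t,\rho\ge1$. There are $\delta_1>0$ and a sequence of integers
$K$, with ratios of consecutive terms tending to $8$, for which the following
holds. Every form $\sum_{i=1}^Ku_i\circ\beta_i$, with each $\beta_i$ alternating
of rank at most $36t\rho$, has cost $15(4\rho+3)(7t+1)K$ at distance
$\delta_1K$.
\end{lemma}
\begin{proof}
The Garcia-Stichtenoth curves over $\FF_{64}$ have genus $g\to\infty$, with
consecutive ratios tending to $8$, and have $(7+o(1))g$ rational
points~\cite{GS}. Take $K$ maximal such that there are distinct rational points
$Q_1,\ldots,Q_K$ and $P_1,\ldots,P_{(7t+1)K}$. Then $g=(t+2/7+o(1))K$. Put
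$Z=3t\sum Q_i$ and $P=\sum P_j$. By weak approximation, choose a differential
$\omega$ with poles of order exactly $3t$ at each $Q_i$ and exactly $1$ at each
$P_j$.

We write $(\omega)+Z+P=H_1+H_2+H_3$, with the degrees of the $H_a$ as equal as
possible. Then
\[
\deg H_a=g+\deg Z+(5/21+o(1))K .
\]
We want $H_a-Z-F$ to be nonspecial for each $a$ and each sum $F$ of fewer than
$\delta_1K$ distinct points $P_j$. Equivalently, the class of
$(\omega)-H_a+Z+F$ should contain no effective divisor. For $\delta_1\le1/50$
and large $K$, this class has degree at most $g-1-K/5$.

On a curve over $\FF_q$ with class number $h$, the number of effective divisors
of degree $r\le g-1$ is at most $hg\,q^{r+1-g}/(\sqrt q-1)^2$~\cite{CCX}. Choose
the classes of $H_1$ and $H_2$ independently and uniformly in their degrees.
Then the class of $H_3$ is uniform too, and the probability of failure is at
most
\[
3g\,64^{-K/5}\sum_{i<\delta_1K}\binom{(7t+1)K}{i}.
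\]
This is below $1$ for small $\delta_1$ and large $K$. Fix a successful choice,
with representatives $H_1,H_2$ supported away from $Z+P$. The same then holds
for $H_3$. By Riemann-Roch, a function in $L(H_a)$ can be prescribed arbitrarily
modulo $Z+F$.

Let $B_i$ be the local ring at $Q_i$ modulo the $3t$-th power of its maximal
ideal. It has dimension $18t$ over $\FF_2$. On $B_i^\rho$ the pairing
$\langle a,b\rangle_i=\Trace\Resid_{Q_i}(a\cdot b\;\omega)$ is nondegenerate,
where $\Trace$ is the trace to $\FF_2$. Let
$V=\bigoplus_i(\FF_2\oplus B_i^\rho\oplus B_i^\rho)$, with coordinates
$(u_i,a_i,b_i)$, and let
$\beta_i=\langle a_i,b'_i\rangle_i+\langle a'_i,b_i\rangle_i$. This is an
alternating form of rank $36t\rho$. Every form in the lemma is a pullback of
$\sum u_i\circ\beta_i$ on $V$, so it suffices to treat this one.

Let $W$ consist of the triples
$(f,a,b)\in L(H_1)\oplus L(H_2)^\rho\oplus L(H_3)^\rho$ such that $f$ reduces to
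$0$ or $1$ in every $B_i$. Reduction modulo $Z$ maps $W$ onto $V$. With $R$ its
kernel, $W\cong V\oplus R$. The residue theorem gives
\[
\sum_iu_i\langle a_i,b_i\rangle_i
=\sum_j\Trace\!\big[f(P_j)\,a(P_j)\cdot b(P_j)\,\Resid_{P_j}\omega\big].
\]
Multiplication in $\FF_{64}$ takes $15$ binary multiplications: five in $\FF_4$
by interpolation, each of which takes three. So the $j$-th term is a sum of $15$
terms, each a linear form in $f(P_j)$ times a bilinear form of rank at most
$\rho$ in $a(P_j)$ and $b(P_j)$.

Given three vectors of $W$, sum this identity over the six ways of taking $f$
from one, $a$ from another, and $b$ from the third. The left side becomes
$\sum u_i\circ\beta_i$. By Eq.~\eqref{eq:shared}, the $j$-th term on the right
becomes a sum of $15(4\rho+3)$ cubes of forms that depend only on the values at
$P_j$. A sum of fewer than $\delta_1K$ of these forms depends only on the values
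on some $F$ as above. Elements of $R$ take arbitrary values on $F$, so such a
sum is zero if it vanishes on $R$.
\end{proof}

We now choose the checks, which form a random Tanner code as in Ref.~\cite{LZ}.
Fix $j\ge1$ and an even $s\ge4$, and put $M=2^j$ and $L=2^{sj}$. Let $k$ be a
multiple of $L$. Take two partitions of $\{1,\ldots,k\}$ into blocks of size
$L$, and identify each block with $(\FF_2^s)^j$. Give each block $sj+1$ new
variables, the coefficients of an affine function on it. Let $U$ be the space of
all these variables. Let $h_i$ and $h'_i$ be the linear forms on $U$ that
evaluate at $i$ the functions of the two blocks containing $i$.

Suppose $w\ge1$ of the forms $h_i+h'_i$ sum to zero. Then their indices meet
every block in a word of the extended Hamming code, so they lie in at most $w/4$
blocks of each partition. For one partition and $w\le4k/L$, the number of
$w$-sets with this property is at most $(C_Lk/w)^{w/4}$, where
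$C_L=11\cdot2^L/L$. If the second partition is uniformly random, the expected
number of $w$-sets with the property for both is at most
\[
(C_Lk/w)^{w/2}\Big/\binom kw\le(C_Lw/k)^{w/2}.
\]
The sum over $1\le w\le\delta_2k$ is below $1$ for $\delta_2=1/(16C_L)$. So we
can fix the partitions such that any $\delta_2k$ or fewer of the forms
$h_i+h'_i$ are independent.

On $\FF_2^k\oplus U$ we have the identity
\begin{align*}
\sum_ix_i^3&=\sum_i(x_i+h_i+h'_i)^3+\tau,\\
\tau&=\sum_i\partial_{h_i}(x_i)+\sum_i\partial_{h'_i}(x_i+h_i).
\end{align*}
Suppose $\tau$ has cost $n'$ at some distance $d\le\delta_2k$, with auxiliary
space $R$. Adjoin the $k$ forms $x_i+h_i+h'_i$, and consider a sum of fewer than
$d$ forms that vanishes on $U\oplus R$. Restricting to $R$ shows that the part
coming from $\tau$ is zero. Restricting to $U$ then shows that none of the $k$
new forms occurs. We thus obtain a triorthogonal $[[\le k+n',k,\ge d]]$ code.

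It remains to bound the cost of $\tau$. In each block, apply
Lemma~\ref{lem:fold} along each of the $j$ factors $\FF_2^s$ in turn. Each stage
doubles the number of terms at each surviving point and keeps the total number
of terms at most $L$. It leaves over at most $4L/\sqrt s$ cubes. After $j$
stages the terms of $\tau$ form at most $2k/M$ groups
$\sum_{i=1}^M\partial_u(y_i)$, each with a common $u$. By
Eq.~\eqref{eq:shared} with $y_0=\sum_{i\ge1}y_i$, a group equals $u\circ\beta$
plus three cubes, with $\beta$ alternating of rank at most $M$. So $\tau$ is a
sum of at most $2k/M$ such forms $u\circ\beta$ and at most $\xi k$ cubes, where
$\xi=8j/\sqrt s+6/M$.

Apply Lemma~\ref{lem:ag} with $\rho=\lceil M/36t\rceil$. For each $K$ in its
sequence, let $k$ be the largest multiple of $L$ with $2k/M\le K$. Given a large
$k_0$ in San-Jos\'e's family, take the largest $K$ for which $\xi k\le k_0$.
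Then $k_0\le9\xi k$. The resulting code has
\begin{align*}
\frac nk&\le1+\frac{30(4\rho+3)(7t+1)}M+9C_0\xi+o(1),\\
d&\ge\min(\delta_0\xi k,\ \delta_1K,\ \delta_2k)=\Omega(n).
\end{align*}
Choose $t$, then $j$, then $s$ large. The second term in the bound on $n/k$
approaches $30\cdot4\cdot7/36=70/3$, and the third approaches zero.
\end{proof}

\begin{corollary}
There is $p_0>0$ such that, for every $p\le p_0$ and every $\epsilon>0$, $T$
states can be distilled to error $\epsilon$ with fewer than $25$ inputs per
output and no postselection.
\end{corollary}
\begin{proof}
Take $\eta=1/2$ in Theorem~\ref{thm:linear} and $p_0=\delta/4$. Following
Ref.~\cite{WHY}, correct the error instead of rejecting it. Minimum weight
decoding fails only if at least $\delta n/2$ inputs are faulty. By Hoeffding's
inequality this has probability at most $e^{-\delta^2n/8}$.
\end{proof}

\section{Discussion}

The supremum of the rates of triorthogonal codes is $1/3$ at every prescribed
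minimum distance $d\ge2$, and it is still $1/3$ over families of polynomial
distance. We have not reached this rate at linear distance, where the supremum
lies between $3/73$ and $1/3$. In particular, Corollary~\ref{cor:three} ties the
output error to the input error, and it is open whether overhead $3+\eta$ is
possible at fixed $p$ as $\epsilon\to0$.

Both constructions are asymptotic. Their constants were not optimized, both
involve random choices, and we give no efficient decoder for the second. It
would be useful to know how short a code with, say, $n/k\le4$ and $d\ge5$ can
be.

The bound $n\ge3k$ concerns triorthogonal codes, and we do not know whether
adaptive or catalytic protocols can beat it. One can also ask for the best rate
at large distance at higher levels of the Clifford hierarchy, which the codes of
Refs.~\cite{HH,SJ} reach and ours do not.

\begin{thebibliography}{99}
\bibitem{BK} S. Bravyi and A. Kitaev, Phys. Rev. A {\bf 71}, 022316 (2005).
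\bibitem{BH} S. Bravyi and J. Haah, Phys. Rev. A {\bf 86}, 052329 (2012).
\bibitem{HH} M. B. Hastings and J. Haah, ``Distillation with sublogarithmic
overhead,'' Phys. Rev. Lett. {\bf 120}, 050504 (2018).
\bibitem{KT} A. Krishna and J.-P. Tillich, ``Towards low overhead magic state
distillation,'' arXiv:1811.08461.
\bibitem{WHY} A. Wills, M.-H. Hsieh, and H. Yamasaki, ``Constant-overhead magic
state distillation,'' arXiv:2408.07764.
\bibitem{GG} L. Golowich and V. Guruswami, ``Asymptotically good quantum codes
with transversal non-Clifford gates,'' STOC 2025.
\bibitem{Nguyen} Q. T. Nguyen, ``Good binary quantum codes with transversal CCZ
gate,'' STOC 2025.
\bibitem{Wills} A. Wills, ``Improved quantum codes with transversal $T$ gates,''
arXiv:2608.24000.
\bibitem{SJ} R. San-Jos\'e, ``Asymptotically good binary triorthogonal codes and
higher-level transversal gates,'' arXiv:2609.08203.
\bibitem{LWC} T. Lin, B. Wu, and B. Cheng, arXiv:2609.35129.
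\bibitem{Meiburg} A. Meiburg, arXiv:2609.38996.
\bibitem{WLC} B. Wu, T. Lin, and B. Cheng, arXiv:2611.04964.
\bibitem{Li} Y. Li, ``The exact minimum length of triorthogonal codes,'' Zenodo
(2026), doi:10.5281/zenodo.25186619, as quoted in arXiv:2612.41005.
\bibitem{NH} S. Nezami and J. Haah, Phys. Rev. A {\bf 106}, 012437 (2022).
\bibitem{Lin} P. Lin, ``A lower bound on the length of binary triorthogonal
codes via classical redundancy,'' arXiv:2612.41005.
\bibitem{MS} F. J. MacWilliams and N. J. A. Sloane, {\it The Theory of
Error-Correcting Codes} (North-Holland, 1977).
\bibitem{McE} R. J. McEliece, ``Weight congruences for $p$-ary cyclic codes,''
Discrete Math. {\bf 3}, 177 (1972).
\bibitem{BM} K. Betsumiya and A. Munemasa, ``On triply even binary codes,''
J. London Math. Soc. {\bf 86}, 1 (2012).
\bibitem{MP} R. Dastbasteh, E. Camps Moreno, J. Etxezarreta Martinez,
E. Berardini, and G. Z\'emor, arXiv:2611.41321.
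\bibitem{HHPW} J. Haah, M. B. Hastings, D. Poulin, and D. Wecker, Quantum
{\bf 1}, 31 (2017).
\bibitem{towers} J. Haah, ``Towers of generalized divisible quantum codes,''
arXiv:1709.08658.
\bibitem{rtrio} J. Haah and M. B. Hastings, Quantum {\bf 2}, 71 (2018).
\bibitem{CH} E. T. Campbell and M. Howard, Phys. Rev. A {\bf 95}, 022316 (2017).
\bibitem{Rand} H. Randriambololona, ``Bilinear complexity of algebras and the
Chudnovsky-Chudnovsky interpolation method,'' J. Complexity {\bf 28}, 489
(2012).
\bibitem{CCX} I. Cascudo, R. Cramer, and C. Xing, ``Torsion limits and
Riemann-Roch systems for function fields and applications,'' IEEE Trans. Inf.
Theory {\bf 60}, 3871 (2014).
\bibitem{GS} A. Garcia and H. Stichtenoth, J. Number Theory {\bf 61}, 248
(1996).
\bibitem{LZ} M. Lentmaier and K. Sh. Zigangirov, IEEE Commun. Lett. {\bf 3}, 248
(1999).
\end{thebibliography}

\end{document}
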